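\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ok}{\mathcal{O}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\sys}{\mathrm{sys}}
\newcommand{\K}{\mathrm{Kiss}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title[Nearly quadratic kissing numbers]{Manifolds of bounded geometry with nearly quadratic kissing number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the closed Riemannian $n$-manifolds with sectional curvature in $[-1,1]$, injectivity radius at least $1$ and volume at most $v$. For every $n\ge3$ we show that their largest kissing number lies between $cv^2/(\log v)^2$ and $Cv^2/\log v$. In dimension $2$ we construct negatively curved surfaces in this class with kissing number at least $cv^{3/2}/(\log v)^3$.
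\end{abstract}

\maketitle

\section{Introduction}

The \emph{systole} $\sys(M)$ of a closed Riemannian manifold $M$ is the least length of a non-contractible loop. The loops of this length are also called systoles. The \emph{kissing number} $\K(M)$ counts the free homotopy classes of oriented systoles, and it is $0$ if $M$ is simply connected.

To compare $\K(M)$ with the volume, one has to control the metric at small scales. We say that $M$ has \emph{bounded geometry} if its sectional curvatures lie in $[-1,1]$ and its injectivity radius is at least $1$. This includes the closed hyperbolic manifolds of systole at least $2$ and, after one rescaling, all finite coverings of a given closed manifold. We study the function
\[
B_n(v)=\sup\{\K(M)\mid M^n \text{ closed, of bounded geometry, } \vol(M)\le v\}.
\]

Most of what is known concerns constant curvature. Parlier \cite{Par} for $n=2$, and Fortier Bourque and Petri \cite{FBP} for all $n$, proved that a closed hyperbolic $n$-manifold satisfies
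\begin{equation}\label{eq:known}
\K(M)\le C_n\frac{\vol(M)^2}{\log(1+\vol(M))}.
\end{equation}
The known examples have much smaller exponents. Schmutz \cite{Sch} found arithmetic surfaces with $\K(M)\ge\vol(M)^{4/3-\varepsilon}$, and he conjectured that $4/3$ is optimal for hyperbolic surfaces (see \cite{Par}). D\'oria, Freire and Murillo \cite{DFM} reached the same exponent for $n=3$, and the exponent $1+\frac1{3n(n+1)}-\varepsilon$ for $n\ge4$. Using complete graphs, Parlier \cite{Par} also built surfaces of genus $g$ with about $g^{3/2}$ systoles, with no condition on the curvature.

This leaves the question of whether bounded geometry allows the kissing number to come anywhere near the square of the volume. We show that it does in every dimension $n\ge3$.

\begin{theorem}\label{thm:main}
For every $n\ge3$ there are constants $c,C>0$ such that, for all large $v$,
\[
c\,\frac{v^2}{(\log v)^2}\le B_n(v)\le C\,\frac{v^2}{\log v}.
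\]
In particular $\log B_n(v)/\log v\to2$. The lower bound is attained by finite coverings of a single locally homogeneous manifold.
\end{theorem}

In dimension $2$ we do not determine the exponent. We show that it is at least $3/2$, even in negative curvature.

\begin{theorem}\label{thm:surf}
For every large integer $q$ there is a smooth closed orientable surface of bounded geometry and negative curvature, with genus at most $Cq^2$, area at most $Cq^2(\log q)^2$ and kissing number $2q^3$. In particular, for all large $v$,
\[
B_2(v)\ge c\,\frac{v^{3/2}}{(\log v)^3}.
\]
\end{theorem}

\begin{remark}
None of our manifolds has constant curvature, and we do not decide whether the exponent in \eqref{eq:known} is optimal for hyperbolic manifolds. Theorem \ref{thm:main} shows that for $n\ge3$ it cannot be lowered using only two-sided curvature bounds, the injectivity radius and local homogeneity. Theorem \ref{thm:surf} shows that the conjecture of Schmutz does not extend to variable negative curvature.
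\end{remark}

The upper bound is proved in Section \ref{sec:upper}, by the counting method of Parlier for surfaces and of Teo and Koh \cite{TK} for graphs. For the lower bound we keep the general plan of \cite{Sch}: find many closed geodesics of one length, and remove the shorter ones by a congruence condition. We carry it out in a solvable group. The geodesics are the periodic orbits of a hyperbolic toral automorphism, and all orbits of one period have exactly the same length. The competing loops come from translations of the torus, and their length is controlled by the norm of an algebraic integer (Section \ref{sec:sol}). This allows a period so long that the number of periodic points is of the order of the squared volume of the torus (Section \ref{sec:cong}).

The surfaces are built in Section \ref{sec:surf}. As in \cite{Par}, their systoles follow the triangles of a dense graph. We choose a hyperbolic thickening of the graph in which the first order differences between the lengths of the triangles cancel. What remains is small enough to be corrected with almost no change of curvature. Both theorems are deduced in Section \ref{sec:proof}.

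Throughout, $c$, $C$ and the implied constants are positive and depend at most on the dimension.

\section{Bounded geometry}\label{sec:upper}

\begin{proposition}\label{prop:upper}
Let $M$ be a closed $n$-manifold of bounded geometry, $n\ge2$, with volume at most $v$ and systole $L$. Then
\[
\K(M)\le C\,\frac{v\cdot\min\{v,\,e^{(n-1)L/2}\}}{L}.
\]
\end{proposition}

\begin{proof}
The bound on the injectivity radius gives $L\ge2$. Let $P$ be a maximal $\frac1{10}$-separated subset of $M$. By volume comparison $|P|\le Cv$, and a ball of radius $r$ contains at most $Ce^{(n-1)r}$ points of $P$.

Let $\gamma:\R/L\Z\to M$ be a systole parametrized by arc length, and let $0\le s<\lfloor L\rfloor$ be an integer. Choose $x,y,z\in P$ within distance $\frac1{10}$ of
\[
\gamma(s),\qquad \gamma\big(s+\tfrac L2-\tfrac14\big),\qquad \gamma\big(s+\tfrac L2+\tfrac14\big),
\]
respectively. Then $\gamma$ is freely homotopic to a concatenation of paths from $x$ to $y$, from $y$ to $z$ and from $z$ to $x$, of lengths at most $\frac L2-\frac1{20}$, $\frac7{10}$ and $\frac L2-\frac1{20}$. Two paths shorter than $L/2$ with the same endpoints are homotopic relative to them. Hence $(x,y,z)$ determines the free homotopy class of $\gamma$. Since $d(x,y)\le L/2$ and $d(y,z)\le1$, at most $Cv\min\{v,e^{(n-1)L/2}\}$ triples occur.

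The map $\gamma$ preserves distances. Indeed, a shortcut between two of its points would split it into two shorter loops, one of them non-contractible. So different values of $s$ give different points $x$, and each class accounts for at least $\lfloor L\rfloor$ triples.
\end{proof}

\section{Solvable geometry}\label{sec:sol}

\subsection{Two homogeneous spaces}
Let $m\in\{1,2\}$, and identify $\R^2$ with $\mathbb C$. Let $X_m$ be the space $\R\times\R^m\times\R$, with coordinates $(x,y,t)$ and metric
\[
e^{-2mt}dx^2+e^{2t}|dy|^2+dt^2.
\]
Its volume form is $dx\,dy\,dt$. The space $X_1$ is the geometry $\mathrm{Sol}$ (see \cite{Sco}), and $X_2$ is the universal covering of the Inoue surfaces associated with cubic fields \cite{Ino}.

Put $\epsilon=(3+\sqrt5)/2$ if $m=1$, and let $\epsilon$ be the real root of $\epsilon^3=\epsilon+1$ if $m=2$. The field $k=\mathbb Q(\epsilon)$ has degree $m+1$. Denote by $\Ok$ its ring of integers, by $\sigma$ its inclusion in $\R$, and by $\tau:k\to\R^m$ a second embedding. The norm of $\beta\in k$ satisfies
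\[
|\Nm(\beta)|=|\sigma(\beta)|\,|\tau(\beta)|^m.
\]
As $\epsilon>1$ is a unit, there is $\rho>0$ with $\sigma(\epsilon)=e^{m\rho}$ and $|\tau(\epsilon)|=e^{-\rho}$. The group $\Gamma=\Ok\rtimes\langle\epsilon\rangle$ therefore acts on $X_m$ by the isometries
\[
(\beta,\epsilon^j)\cdot(x,y,t)=\big(\sigma(\epsilon^j)x+\sigma(\beta),\ \tau(\epsilon^j)y+\tau(\beta),\ t+j\rho\big).
\]
The image of $\Ok$ under $(\sigma,\tau)$ is a lattice in $\R\times\R^m$. Hence $\Gamma\backslash X_m$ is a torus bundle over the circle, and it is a closed locally homogeneous manifold of dimension $m+2$.

\subsection{A length--norm relation}
It is classical that translations are exponentially distorted in these spaces. We need a version in which the length is bounded with only a constant additive loss.

\begin{proposition}\label{prop:norm}
Let $\beta\in\Ok$ be nonzero. If a path of length $\ell$ joins a point of $X_m$ to its image under $(\beta,1)$, then
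\[
|\Nm(\beta)|<10\,e^{m\ell/2}.
\]
\end{proposition}

\begin{proof}
Parametrize the path by arc length $s$, and let $[t_-,t_+]$ be the range of its last coordinate $t(s)$. Since $t(0)=t(\ell)$, each value in $(t_-,t_+)$ is taken at least twice. In particular
\[
u=\ell-2(t_+-t_-)\ge0.
\]
For any continuous function $w:[t_-,t_+]\to[0,1]$ we have
\[
\int_0^\ell\big(1-w(t(s))\big)\,ds\ge\int_0^\ell\big(1-w(t(s))\big)|t'(s)|\,ds\ge2\int_{t_-}^{t_+}(1-w(t))\,dt,
\]
that is,
\begin{equation}\label{eq:weight}
\int_0^\ell w(t(s))\,ds\le u+2\int_{t_-}^{t_+}w(t)\,dt.
\end{equation}
Along the path $|x'|\le e^{mt}$ and $|y'|\le e^{-t}$. Applying \eqref{eq:weight} to $w=e^{m(t-t_+)}$ and to $w=e^{t_--t}$ gives
\[
|\sigma(\beta)|\le(u+2)e^{mt_+},\qquad |\tau(\beta)|\le(u+2)e^{-t_-}.
\]
Therefore
\[
|\Nm(\beta)|\le(u+2)^{m+1}e^{-mu/2}\,e^{m\ell/2}.
\]
For $u\ge0$, the maximum of $(u+2)^{m+1}e^{-mu/2}$ is $16/e$ if $m=1$ and $27/e$ if $m=2$. Both are less than $10$.
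\end{proof}

\section{Congruence coverings and their systoles}\label{sec:cong}

For positive integers $N$ and $j$ we set
\[
\Gamma(N,j)=N\Ok\rtimes\langle\epsilon^j\rangle,\qquad M(N,j)=\Gamma(N,j)\backslash X_m.
\]
The manifold $M(N,j)$ covers $M(1,1)$ with degree $N^{m+1}j$. The count in the next proposition is the familiar count of the fixed point classes of a toral map \cite{BBPT}. The hypothesis turns all of these classes into systoles.

\begin{proposition}\label{prop:count}
Suppose that $10\,e^{mj\rho/2}\le N^{m+1}$. Then
\[
\sys(M(N,j))=j\rho\qquad\text{and}\qquad \K(M(N,j))=2\,|\Nm(\epsilon^j-1)|.
\]
\end{proposition}

\begin{proof}
Write $\theta=\epsilon^j$ and $T=j\rho$. Free homotopy classes correspond to conjugacy classes of $\Gamma(N,j)$. The least length in the class of $g$ is $\ell(g)=\inf_p d(p,gp)$. Let $g=(\beta,\theta^i)$ be a nontrivial element.

If $i=0$, then $\beta$ is a nonzero element of $N\Ok$, so $|\Nm(\beta)|\ge N^{m+1}$. Proposition \ref{prop:norm}, applied to a lift of a shortest loop in the class, gives $\ell(g)>T$.

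If $i\ne0$, then $g$ changes $t$ by $iT$, so $\ell(g)\ge|i|T$. Neither $\sigma(\theta^i)$ nor $\tau(\theta^i)$ equals $1$, so the affine map induced by $g$ on $\R\times\R^m$ has a fixed point. The vertical line above this point is translated by $iT$. Hence $\ell(g)=|i|T$.

Thus the systole is $T$, and it is realized exactly by the elements with $i=\pm1$. Conjugation by $(\beta',1)$ sends $(\beta,\theta)$ to $(\beta+(1-\theta)\beta',\theta)$. Conjugation by $(0,\theta)$ sends it to $(\theta\beta,\theta)$, and $\theta\beta\equiv\beta$ modulo $(\theta-1)N\Ok$. So the conjugacy classes with $i=1$ correspond to the elements of $N\Ok/(\theta-1)N\Ok$, a group of order $|\Nm(\theta-1)|$. The classes with $i=-1$ are their inverses.
\end{proof}

\section{Negatively curved surfaces}\label{sec:surf}

In this section $q$ is a large integer, and
\[
I=\Big\{\frac1q,\frac2q,\dots,1\Big\},\quad \delta=q^{-20},\quad \Lambda=100\log q,\quad L=3\Lambda+\log\frac1{2\delta^3}.
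\]
Thus $L=360\log q-\log2$. We identify $\mathrm{PSL}_2(\R)$ with the unit tangent bundle of the upper half-plane $\mathbb H^2$, the identity being the upward vector at $(0,1)$. Moving forward a distance $\ell$ and turning through the angle $2\arctan y$ are then given by right multiplication by
\[
A(\ell)=e^{\ell/2}\begin{pmatrix}1&0\\0&e^{-\ell}\end{pmatrix}
\qquad\text{and}\qquad
R(y)=\frac1{\sqrt{1+y^2}}\begin{pmatrix}1&-y\\y&1\end{pmatrix}.
\]

\subsection{A thickened graph}
Let $(\alpha_0,\alpha_1,\alpha_2)=(1,1,-2)$, with indices in $\Z/3\Z$. We define a graph $G$ with prescribed lengths and angles. It has $3q$ disjoint oriented edges $e(i,a)$, for $i\in\Z/3\Z$ and $a\in I$, called \emph{necks}. The neck $e(i,a)$ has length $-\log(|\alpha_i|a\delta)$. For all $i$ and all $a,b\in I$, a \emph{band} of length
\[
\Lambda+\log a+\log(1+a^2)+\log(1+b^2)
\]
joins the end of $e(i,a)$ to the origin of $e(i+1,b)$. The turn from $e(i,a)$ into this band is $R(\mathrm{sgn}(\alpha_i)\,b)$. The turn from this band into $e(i+1,b)$ is $R(a)$. Every band has length at least $99\log q$, and two edges at a common vertex make an angle of at least $1/q$.

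Put $r=\log(5q)$. For each vertex, draw its edges as rays from a point of $\mathbb H^2$. On each ray, remove the open half-plane beyond the perpendicular at distance $r$. Such a half-plane is seen from the vertex under an angle of at most $4e^{-r}<1/q$, so the removed half-planes have disjoint closures. For each edge, of length $\ell$, take the strip between the perpendiculars at the ends of a geodesic segment of length $\ell-2r$. Glue the strips to the vertex pieces without shearing, respecting orientations.

The result is a complete oriented hyperbolic surface $\Sigma$ which deformation retracts onto $G$. A non-contractible loop is homotopic to a cyclically reduced closed walk in $G$, and it must cross the strips of that walk. In particular $\Sigma$ has no cusps. The closed geodesic in the class crosses exactly these strips, once for each occurrence in the walk, because their sides are geodesics.

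Contracting the necks turns $G$ into the complete tripartite graph $K_{q,q,q}$. So every cyclically reduced closed walk uses at least three bands. Up to orientation, those using exactly three are the $q^3$ walks through $e(0,a)$, $e(1,b)$, $e(2,c)$, with $a,b,c\in I$. We denote their geodesics by $\gamma_{abc}$ and call them \emph{triangles}. Every non-contractible loop which is not homotopic to a triangle, with either orientation, has length at least
\begin{equation}\label{eq:gap}
4(99\log q-2r)>L+1.
\end{equation}

\begin{lemma}\label{lem:length}
Every triangle has length $L+O(\delta^2)$.
\end{lemma}

\begin{proof}
Write $(a_0,a_1,a_2)=(a,b,c)$. Let $s_i$ be the length of $e(i,a_i)$, and let $\ell_i$ be the length of the band that follows it. The holonomy of $\gamma_{abc}$ is conjugate to
\[
\prod_{i=0}^2R(a_{i-1})\,A(s_i)\,R(\mathrm{sgn}(\alpha_i)a_{i+1})\,A(\ell_i).
\]
We have $\sum(s_i+\ell_i)=L+2\sum\log(1+a_i^2)$. Hence the scalar factors displayed in the definitions of $A$ and $R$ multiply to $e^{L/2}$. Remove these factors. Then $A(\ell_i)$ becomes $\mathrm{diag}(1,0)+O(q^{-99})$. The product of the other three matrices with index $i$ is bounded, and its upper left entry is $1-\alpha_i\,abc\,\delta$. The trace is therefore
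\[
e^{L/2}\Big(\prod_{i=0}^2(1-\alpha_i\,abc\,\delta)+O(q^{-99})\Big).
\]
Since $\alpha_0+\alpha_1+\alpha_2=0$, this equals $e^{L/2}(1+O(\delta^2))$. It also equals $2\cosh(\ell/2)$, where $\ell$ is the length of $\gamma_{abc}$.
\end{proof}

\begin{lemma}\label{lem:discs}
There are pairwise disjoint embedded discs $U_{abc}\subset\Sigma$ of radius $q^{-13}$ such that $U_{abc}$ meets $\gamma_{abc}$ in a single diameter and meets no other triangle.
\end{lemma}

\begin{proof}
Fix $a$. The only triangles entering the strip of $e(0,a)$ are the $\gamma_{abc}$ with $b,c\in I$, and each crosses it once. Place this strip in $\mathbb H^2$ so that the tangent vector at the midpoint of the neck is the identity. Put $\eta=\sqrt{a\delta}$, so that $q^{-21/2}\le\eta\le q^{-10}$.

Read the holonomy of $\gamma_{abc}$ from this midpoint. By the computation in Lemma \ref{lem:length}, it is proportional to
\[
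\begin{pmatrix}1\\ b\eta\end{pmatrix}\begin{pmatrix}1&-c\eta\end{pmatrix}+O(q^{-99}).
\]
Its fixed points thus satisfy $z_-=c\eta+O(q^{-99})$ and $1/z_+=b\eta+O(q^{-99})$. In Cartesian coordinates $(X,Y)$, its axis has equation
\[
X(1+z_-/z_+)=z_-+(X^2+Y^2)/z_+.
\]
In the rectangle $|X|\le1$, $\frac12\le Y\le2$, which lies in the strip, this gives
\[
X=\eta\,(c+bY^2)+O(\eta^3).
\]

Let $Y_0^2=1+\frac1{2q}$. The $q^2$ numbers $c+bY_0^2=(c+b)+\frac b{2q}$ differ pairwise by at least $\frac1{2q^2}$. So, for $Y=Y_0+O(q^{-13})$, the $X$-coordinates of points on different triangles differ by at least $\eta/(3q^2)\ge q^{-25/2}/3$. For large $q$ this is much larger than $q^{-13}$. It suffices to centre $U_{abc}$ at the point of $\gamma_{abc}$ in the rectangle with $Y=Y_0$.
\end{proof}

\subsection{Closing the surface}
Let $\Sigma_0$ be the convex core of $\Sigma$. It contains all the triangles, and its area is $-2\pi\chi(G)=O(q^2)$. The walks corresponding to its boundary components traverse each edge twice in total, so $\partial\Sigma_0$ has length $O(q^2L)$. By \eqref{eq:gap} and Lemma \ref{lem:length}, each component has length at least $L/2$.

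\begin{lemma}\label{lem:close}
The $\frac1{2L}$-neighbourhood of $\Sigma_0$ embeds isometrically in a smooth closed orientable surface $S$ with curvature in $[-1,0)$, genus $O(q^2)$ and area $O(q^2L^2)$. The surface $S$ is the union of a subsurface $S_0\supset\Sigma_0$ and finitely many caps, with the following properties.
\begin{enumerate}
\item $S_0$ deformation retracts onto $\Sigma_0$, and the retraction does not increase lengths.
\item The $L$-neighbourhood of a cap is at distance at least $1$ from $\Sigma_0$, and it contains no closed geodesic of length at most $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a smooth function $\psi:[0,\infty)\to[0,1]$ which equals $1$ on $[0,\frac1{2L}]$, vanishes on $[1,\infty)$ and has integral $\tanh^{-1}(1/L)$. Put
\[
h(t)=\tanh\int_0^t\psi,\qquad f(t)=\exp\int_0^th.
\]
Then $f=\cosh$ on $[0,\frac1{2L}]$, and $f$ is a multiple of $e^{t/L}$ on $[1,\infty)$. Moreover $1\le f(t)\le e^{t/L}$ and $f''/f=h'+h^2\in(0,1]$.

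Let $Z$ be the modular once-punctured torus. Its closed geodesics are longer than $1$, and it has an embedded horocycle of length $1$. For each odd $D$ it has a covering $Z_D$ of degree $D$ with a single cusp. To see this, let the two generators act on $\Z/D\Z$ by $x\mapsto-x$ and $x\mapsto x+1$, so that their commutator is a $D$-cycle. Scale the lengths in $Z_D$ by $L$ and remove the cusp bounded by the horocycle of length $DL$. We call the result a \emph{cap}.

Consider a component of $\partial\Sigma_0$, of length $\ell$. Let $D$ be the least odd integer with $D\ge10\ell/L$, and define $t_1$ by $\ell f(t_1)=DL$. Then $10\le f(t_1)\le14$, so $2L\le t_1\le3L$. Attach to this component the cylinder
\[
[0,t_1]\times\R/\ell\Z,\qquad dt^2+f(t)^2d\vartheta^2,
\]
and glue the cap to its other end. The part $t\ge1$ of the cylinder is isometric to a collar of the horocycle in the removed cusp. Hence the metric is smooth, with curvature in $[-1,0)$.

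Do this for every component, and let $S_0$ be the union of $\Sigma_0$ and the cylinders. Property (1) holds because $f\ge1$. Property (2) holds because the $L$-neighbourhood of a cap only meets the part $t\ge1$ of its cylinder, so it is isometric to a subset of the scaled surface $Z_D$. Each component adds $O(\ell L)$ to the area and $D=O(\ell/L)$ to $-\chi$. Summing over the components gives the stated bounds.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For the upper bound, apply Proposition \ref{prop:upper}. It gives $\K(M)\le Cv^2/\log v$ if $\sys(M)\ge(\log v)/(n-1)$, and $\K(M)\le Cv^{3/2}$ otherwise.

For the lower bound, suppose first that $n=m+2\in\{3,4\}$. For large $N$, let $j$ be the largest integer with $10\,e^{mj\rho/2}\le N^{m+1}$, and put $M_N=M(N,j)$. Then $e^{mj\rho}\ge cN^{2(m+1)}$ and $j\le C\log N$. By Proposition \ref{prop:count},
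\[
\K(M_N)\ge2\,(e^{mj\rho}-1)(1-e^{-j\rho})^m\ge c\,N^{2(m+1)},
\]
while
\[
\vol(M_N)=N^{m+1}j\,\vol(M(1,1))\le C\,N^{m+1}\log N.
\]
Rescale the metric of $X_m$ once so that $M(1,1)$ has bounded geometry. All its coverings then have bounded geometry, and only the constant $C$ changes. Given a large $v$, take the largest $N$ with $CN^{m+1}\log N\le v$. Then $N^{m+1}\ge cv/\log v$, and so $B_n(v)\ge cv^2/(\log v)^2$.

For $n\ge5$, take the product of the $3$-dimensional examples with the unit sphere $S^{n-3}$. This preserves bounded geometry and multiplies the volume by a constant. Since the sphere is simply connected, the systole and the kissing number do not change.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surf}]
Let $S$ be the surface of Lemma \ref{lem:close}, and put $r_0=q^{-13}$. As $r_0<\frac1{2L}$, the discs $U_{abc}$ of Lemma \ref{lem:discs} lie in the hyperbolic part of $S$. Fix a smooth function $\varphi:[0,1]\to[0,1]$ equal to $1$ near $0$ and to $0$ near $1$. On $U_{abc}$, with centre $p$, multiply the metric by $e^{2u}$, where
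\[
u=\lambda_{abc}\,\varphi\big(d(p,\cdot)/r_0\big).
\]
The reflection of the disc in any diameter is still an isometry. Hence $\gamma_{abc}$ remains a geodesic, and the other triangles are not affected.

For $|\lambda_{abc}|\le1$, the change in the length of $\gamma_{abc}$ is continuous in $\lambda_{abc}$, has the same sign, and is at least a constant multiple of $|\lambda_{abc}|r_0$ in absolute value. By Lemma \ref{lem:length} we can therefore choose
\[
\lambda_{abc}=O(\delta^2/r_0)=O(q^{-27})
\]
so that the new length is exactly $L$. The curvature on the disc becomes
\[
e^{-2u}(-1-\Delta u)=-1+O\big(|\lambda_{abc}|/r_0^2\big)=-1+O(1/q).
\]
After doing this on all the discs, we obtain a surface $S'$ with curvature in $[-2,0)$. In negative curvature every closed geodesic is non-contractible and is the only one in its free homotopy class. So the triangles and their inverses give $2q^3$ distinct classes.

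Let $\gamma$ be any closed geodesic of $S'$ of length at most $L$. By Lemma \ref{lem:close}(2) it meets no cap, so it lies in $S_0$. Its length in $S$ is at most $(1+O(q^{-27}))L\le L+1$. By Lemma \ref{lem:close}(1) it is homotopic to a loop in $\Sigma_0$ of length at most $L+1$. By \eqref{eq:gap} it is then homotopic, and hence equal, to a triangle or its inverse.

Thus $\sys(S')=L$ and $\K(S')=2q^3$, and the injectivity radius of $S'$ is $L/2$. Doubling all lengths gives a surface of bounded geometry, with the genus and area bounds of Lemma \ref{lem:close}. For the estimate on $B_2(v)$, take the largest $q$ with $Cq^2(\log q)^2\le v$.
\end{proof}

\begin{corollary}
The bounds of Theorem \ref{thm:main} remain true if systoles are counted up to integral homology instead of free homotopy.
\end{corollary}

\begin{proof}
Only the lower bound needs an argument. The abelianization of $\Gamma(N,j)$ is $N\Ok/(\epsilon^j-1)N\Ok\oplus\Z$. The conjugacy classes counted in Proposition \ref{prop:count} have distinct images in this group.
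\end{proof}

\begin{thebibliography}{9}

\bibitem{BBPT} R.~Brooks, R.~F.~Brown, J.~Pak and D.~Taylor, \emph{Nielsen numbers of maps of tori}, Proc. Amer. Math. Soc. \textbf{52} (1975).

\bibitem{DFM} C.~D\'oria, E.~M.~S.~Freire and P.~G.~P.~Murillo, \emph{Hyperbolic manifolds with a large number of systoles}, Trans. Amer. Math. Soc. \textbf{377} (2024).

\bibitem{FBP} M.~Fortier Bourque and B.~Petri, \emph{Kissing numbers of closed hyperbolic manifolds}, Amer. J. Math. \textbf{144} (2022).

\bibitem{Ino} M.~Inoue, \emph{On surfaces of class $\mathrm{VII}_0$}, Invent. Math. \textbf{24} (1974).

\bibitem{Par} H.~Parlier, \emph{Kissing numbers for surfaces}, J. Topol. \textbf{6} (2013).

\bibitem{Sch} P.~Schmutz Schaller, \emph{Extremal Riemann surfaces with a large number of systoles}, in: Extremal Riemann surfaces, Contemp. Math. \textbf{201}, Amer. Math. Soc., 1997.

\bibitem{Sco} P.~Scott, \emph{The geometries of $3$-manifolds}, Bull. London Math. Soc. \textbf{15} (1983).

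\bibitem{TK} C.~P.~Teo and K.~M.~Koh, \emph{The number of shortest cycles and the chromatic uniqueness of a graph}, J. Graph Theory \textbf{16} (1992).

\end{thebibliography}

\end{document}
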